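\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{fact}[proposition]{Fact}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rts}{rts}
\newcommand{\restr}{\upharpoonright}
\newcommand{\subs}{\subseteq}
\newcommand{\topic}[1]{\medskip\noindent{\sf #1}\medskip\par}
\numberwithin{equation}{section}

\begin{document}
\title{More colors on wider rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Eisworth's transformation theorem for the successor of a singular cardinal $\mu$. For every such $\mu$, the parameter $\cf(\mu)$ can be raised to any $\theta$ for which $\mu^+\nrightarrow[\mu^+]^2_\theta$. If $\mu$ has uncountable cofinality and is not a limit of weakly Mahlo cardinals, then the transformation can be given $\mu^+$ colors, made to cover a club, and made constant on rectangles $a\times b$ with $|a|<\mu$ and $|b|<\cf(\mu)$. Neither of these two bounds can be increased.
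\end{abstract}

\maketitle

\section{Introduction}

This paper concerns maps which send the pairs from an unbounded subset of $\mu^+$, for $\mu$ singular, onto the pairs from a stationary set. We begin with the notation needed to describe them. Members of $[\lambda]^2$ are viewed as increasing pairs, and $A\circledast B$ denotes $\{(\alpha,\beta)\in A\times B:\alpha<\beta\}$. For sets of ordinals, $a<b$ means that each member of $a$ is below each member of $b$.

\begin{definition}
Let $\lambda$ be regular. We write $\lambda\nrightarrow[\lambda]^2_\theta$ if some $c:[\lambda]^2\to\theta$ takes all values on $[A]^2$ whenever $A\subs\lambda$ is unbounded. We write $\lambda\nrightarrow[\lambda;\lambda]^2_\theta$ if some such $c$ takes all values on $A\circledast B$ whenever $A$ and $B$ are unbounded.
\end{definition}

Let $\mu$ be singular. Shelah \cite{cardarith} proved $\mu^+\nrightarrow[\mu^+]^2_{\cf(\mu)}$. Eisworth \cite{gmc} then found a function $D:[\mu^+]^2\to[\mu^+]^2\times\cf(\mu)$ such that every unbounded $A\subs\mu^+$ admits a stationary $S$ with
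\begin{equation}\label{old}
[S]^2\times\cf(\mu)\subs\ran(D\restr[A]^2).
\end{equation}
Building on \cite{gmc,gmc2}, Rinot \cite{rts} obtained a version in which the points of $A$ are replaced by disjoint blocks of size less than $\cf(\mu)$, and each required value is taken constantly on a product of two blocks. This is the principle $\mathrm{P}\ell_1(\mu^+,\cf(\mu),\cf(\mu))$ of \cite{plane}, and it is the strongest published {\sf ZFC} form of the theorem known to us. Rinot and Zhang \cite{strongest} obtained versions with a club in place of $S$ from additional hypotheses such as $V=L$.

One can try to enlarge the factor $\cf(\mu)$, the set $S$, or the blocks. There are {\sf ZFC} limits on the blocks, and they tell us what to aim for.

\begin{definition}
A \emph{$\chi$-family} consists of $\mu^+$ pairwise disjoint non-empty subsets of $\mu^+$, each of size less than $\chi$. A coloring $c$ of $[\mu^+]^2$ is \emph{$(\chi_0,\chi_1)$-strong} if, for every $\chi_0$-family $\mathcal A$, every $\chi_1$-family $\mathcal B$ and every color, there are $a\in\mathcal A$ and $b\in\mathcal B$ such that $a<b$ and all of $a\times b$ has that color.
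\end{definition}

\begin{proposition}\label{limits}
If $\mu$ is singular, then no $c:[\mu^+]^2\to2$ is $(\mu^+,2)$-strong, and none is $(\mu,\cf(\mu)^+)$-strong.
\end{proposition}

\begin{proof}
We adapt the proof in \cite[\S2]{strongest} that $\Pr_1(\mu^+,\mu^+,2,\mu)$ fails. Suppose $c$ is $(\chi,2)$-strong, where $\chi$ is $\mu$ or $\mu^+$. There is an $\eta$ such that each $a\subs\mu^+\setminus\eta$ of size less than $\chi$ admits unboundedly many $\beta$ for which $c$ is $0$ throughout $a\times\{\beta\}$. Otherwise we could choose sets $a_\epsilon$ of size less than $\chi$ and ordinals $\beta_\epsilon$, for $\epsilon<\mu^+$, with $a_\epsilon<\beta_\epsilon<a_{\epsilon'}$ for $\epsilon<\epsilon'$, so that no $\beta\geq\beta_\epsilon$ works for $a_\epsilon$. These would contradict our assumption on $c$.

Let $\eta\leq\gamma<\mu^+$. The interval $[\eta,\gamma]$ has size less than $\mu^+$, and is a union of $\cf(\mu)$ sets of size less than $\mu$. So there is a set $b_\gamma>\gamma$ such that every $\alpha\in[\eta,\gamma]$ has color $0$ with some member of $b_\gamma$. We can take $|b_\gamma|=1$ if $\chi=\mu^+$, and $|b_\gamma|\leq\cf(\mu)$ if $\chi=\mu$. Choose an unbounded $G\subs\mu^+\setminus\eta$ with $b_\gamma<\gamma'$ whenever $\gamma<\gamma'$ are in $G$. If $\alpha,\gamma\in G$ and $\alpha<b_\gamma$, then $\alpha\leq\gamma$, so $c$ is not constantly $1$ on $\{\alpha\}\times b_\gamma$.
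\end{proof}

This leaves room for the lower block to have any size below $\mu$, rather than below $\cf(\mu)$. The second part of our theorem reaches that bound. The first part identifies the best possible third factor in \eqref{old} for every singular cardinal.

\begin{mainthm}
Let $\mu$ be a singular cardinal.
\begin{enumerate}
\item Let $\cf(\mu)\leq\theta\leq\mu^+$, and assume that either
\begin{enumerate}
\item $\mu^+\nrightarrow[\mu^+]^2_\theta$, or
\item $\theta$ is regular, $2^\theta\leq\mu$, and some $c:[\mu^+]^2\to\theta$ has unbounded range on $[A]^2$ for every unbounded $A\subs\mu^+$.
\end{enumerate}
Then there is a $D:[\mu^+]^2\to[\mu^+]^2\times\theta$ such that every unbounded $A\subs\mu^+$ admits a stationary $S$ with
\[[S]^2\times\theta\subs\ran(D\restr[A]^2).\]

\item Assume that $\cf(\mu)>\aleph_0$ and $\mu$ is not a limit of weakly Mahlo cardinals. Then there is a
\[D:[\mu^+]^2\to[\mu^+]^2\times\mu^+\]
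with the following property. For every $\mu$-family $\mathcal A$ and $\cf(\mu)$-family $\mathcal B$ there is a club $E\subs\mu^+$ such that, whenever $\alpha^*<\beta^*$ are in $E$ and $\varsigma<\mu^+$, there are $a\in\mathcal A$ and $b\in\mathcal B$ with
\[\alpha^*<a<\beta^*<b\quad\text{and}\quad D[a\times b]=\{(\alpha^*,\beta^*,\varsigma)\}.\]
\end{enumerate}
\end{mainthm}

Eisworth's theorem is the case $\theta=\cf(\mu)$ of (1). Condition (a) is necessary for the conclusion of (1), and the sufficiency of (b) answers a question from \cite[\S4]{survey} when $\mu$ is strong limit. Part (2) applies in {\sf ZFC} to $\mu=\aleph_{\omega_1}$, for instance. The relation $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$ was already available for the cardinals in (2); the main point is the size of the lower blocks. We have not been able to prove (2) for all singular cardinals, and the last section says where its hypotheses are used.

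\section{Background material}

From now on $\mu$ is singular and $\kappa=\cf(\mu)$.

\topic{Rectangles}

\begin{fact}[Rinot {\cite[Theorems 1 and 2]{rts}}]\label{rinot}
For $\theta\leq\mu^+$, the relations $\mu^+\nrightarrow[\mu^+]^2_\theta$ and $\mu^+\nrightarrow[\mu^+;\mu^+]^2_\theta$ are equivalent. There is a function $\rts:[\mu^+]^2\to[\mu^+]^2$ such that any unbounded $A,B\subs\mu^+$ admit a stationary $S$ with $[S]^2\subs\rts[A\circledast B]$.
\end{fact}

\begin{lemma}\label{cobounded}
Let $c$ witness $\mu^+\nrightarrow[\mu^+;\mu^+]^2_\theta$, let $A\subs\mu^+$ be unbounded, and let $\varsigma<\theta$. There is a $\gamma<\mu^+$ such that every $\beta\geq\gamma$ satisfies $c(\alpha,\beta)=\varsigma$ for some $\alpha\in A\cap\gamma$.
\end{lemma}

\begin{proof}
Suppose not. For $\epsilon<\mu^+$ choose $\alpha_\epsilon\in A$ above all earlier choices, and then $\beta_\epsilon>\alpha_\epsilon$ such that $c(\alpha,\beta_\epsilon)\neq\varsigma$ for all $\alpha\in A\cap(\alpha_\epsilon+1)$. The resulting rectangle omits $\varsigma$.
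\end{proof}

\topic{Scales}

A \emph{scale} for $\mu$ consists of an increasing sequence $\langle\mu_i:i<\kappa\rangle$ of regular cardinals above $\kappa$ with supremum $\mu$, together with a sequence $\langle f_\alpha:\alpha<\mu^+\rangle$ that is increasing and cofinal in $\prod_{i<\kappa}\mu_i$ under eventual domination $<^*$. Scales exist by \cite[Chapter II]{cardarith}, and we fix one. Since $\mu_i$ is regular and above $\kappa$, we have $\sup_{j<i}\mu_j<\mu_i$.

The hypothesis on Mahlo cardinals is used through the following consequence:
\begin{equation}\tag{R}\label{R}
\text{for each $\theta<\mu$, all large enough regular $\tau<\mu$ satisfy }\tau\nrightarrow[\tau;\tau]^2_\theta.
\end{equation}

\begin{lemma}\label{mahlo}
If $\mu$ is not a limit of weakly Mahlo cardinals, then \eqref{R} holds.
\end{lemma}

\begin{proof}
We may assume that $\theta=\chi^+$ for an infinite regular $\chi$, and that $(\theta,\mu)$ contains no weakly Mahlo cardinal. We argue by induction on the regular $\tau\in(\theta,\mu)$.

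The successor of a regular cardinal satisfies $\tau\nrightarrow[\tau;\tau]^2_\tau$ by results of Shelah and Moore; see \cite{rt}.

If $\tau$ is weakly inaccessible, take a club in $\tau$ containing no regular cardinal. Its points of cofinality $\chi$ form a stationary set which reflects at no inaccessible. By \cite[Theorem C(3) and \S2.3]{plane}, such a set yields $\Pr_1(\tau,\tau,\chi^+,\chi)$, and this implies $\tau\nrightarrow[\tau;\tau]^2_{\chi^+}$.

If $\tau=\nu^+$ with $\nu$ singular, we use Todorcevic's lifting argument in the form given in \cite[Proposition 2.5]{survey}. Take a scale $(\vec\nu,\vec g)$ for $\nu$ with $\nu_0>\theta$, and witnesses $c_i$ to $\nu_i\nrightarrow[\nu_i]^2_\theta$. Let $S\subs\tau$ be unbounded. For some $i$, unboundedly many $\zeta<\nu_i$ are equal to $g_\alpha(i)$ for unboundedly many $\alpha\in S$; otherwise one function would bound $g_\alpha$ for all large $\alpha\in S$. For this $i$, the values $c_i(g_{\alpha^*}(i),g_{\beta^*}(i))$ with $(\alpha^*,\beta^*)\in[S]^2$ exhaust $\theta$. Composing with Eisworth's function from \eqref{old} for $\nu$ gives $\tau\nrightarrow[\tau]^2_\theta$, and Fact~\ref{rinot} completes the step.
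\end{proof}

\topic{Club-guessing}

Following \cite{es}, a sequence $\langle C_\delta:\delta\in T\rangle$, where $T\subs\mu^+$ consists of ordinals of cofinality $\kappa$, is \emph{nice} if
\begin{itemize}
\item $C_\delta$ is club in $\delta$ and has order type $\kappa$,
\item the cofinalities of the non-accumulation points of $C_\delta$ increase to $\mu$, and
\item every club in $\mu^+$ includes $C_\delta$ for stationarily many $\delta\in T$.
\end{itemize}

\begin{fact}[Shelah; Eisworth and Shelah]\label{guess}
\mbox{}
\begin{enumerate}
\item If $\kappa>\aleph_0$, then a nice sequence exists.
\item For any $\kappa$, there are sets $C_{\delta,i}\subs\delta$ with $|C_{\delta,i}|\leq\mu_i$, for $\delta<\mu^+$ and $i<\kappa$, with the following property. For each club $E\subs\mu^+$ there is a $\delta$ such that, for every $i<\kappa$, some member of $C_{\delta,i}\cap E$ has cofinality greater than $\mu_i$.
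\end{enumerate}
\end{fact}

Part (1) is \cite[Theorem 2]{es}, and it implies (2) when $\kappa>\aleph_0$. When $\kappa=\aleph_0$, part (2) is \cite[Theorem 3]{es} with $f_\delta(n)=\mu_n$.

\topic{Minimal walks}

For limit $\gamma$ fix a club $e^0_\gamma\subs\gamma$ of order type $\cf(\gamma)$, and put $e^0_{\gamma+1}=\{\gamma\}$ and $e^0_0=\emptyset$. Suppose that each $e_\gamma$ is a closed subset of $\gamma$ which includes $e^0_\gamma$. For $\alpha<\beta$, Todorcevic's \emph{walk} \cite{acta} from $\beta$ to $\alpha$ is the sequence
\[\beta=\beta_0>\dots>\beta_n=\alpha,\qquad\beta_{k+1}=\min(e_{\beta_k}\setminus\alpha).\]
Put $\lambda(\alpha,\beta)=\max_{k<n}\sup(e_{\beta_k}\cap\alpha)$. We need one standard property, which follows by induction on the steps:
\begin{equation}\label{concat}
\parbox{0.8\textwidth}{If $\lambda(\xi,\beta)<\alpha<\xi<\beta$, then the walk from $\beta$ to $\alpha$ is the walk from $\beta$ to $\xi$ followed by the walk from $\xi$ to $\alpha$.}
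\end{equation}

\section{Main Lemma}

Throughout this section, $\langle C_\delta:\delta\in T\rangle$ is a nice sequence; the cofinality $\kappa$ may be countable. We shall attach labels to the steps of walks so that, from any sufficiently high starting point, a prescribed label appears on the way to every point of some long interval.

Put $L_\delta=\nacc(C_\delta)$, and say that $\delta\in T$ \emph{guesses} a club $E$ if $L_\delta\setminus E$ is bounded in $\delta$. Call $X\subs\mu^+$ \emph{null} if there is a club $E$ such that $X\cap L_\delta$ is bounded in $\delta$ whenever $\delta$ guesses $E$. The null sets form a proper ideal $I$ containing the non-stationary sets. The words ``positive'' and ``almost everywhere'' (a.e.) refer to $I$. This is a version of Shelah's club-guessing ideal \cite[Chapter III]{cardarith}, whose saturation properties were connected with colorings in \cite{nsbpr,es}. We record two familiar properties.

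\begin{enumerate}
\item[(I1)] If $\tau$ is regular and $\kappa<\tau<\mu$, then the union of an increasing $\tau$-sequence of null sets is null.
\item[(I2)] If $X_\gamma$ is null for each $\gamma<\mu^+$, then there is a club $E$ such that $X_\gamma\cap L_\delta$ is bounded in $\delta$ whenever $\delta$ guesses $E$ and $\gamma<\delta$.
\end{enumerate}
For (I1), intersect the witnessing clubs and use $|L_\delta|<\tau$. For (I2), take their diagonal intersection.

Say that $I$ is \emph{rich} if for every $\theta<\mu$ there are $\theta$ pairwise disjoint positive sets. A rich ideal supplies labels directly, so most of the work concerns the other case.

\begin{lemma}\label{small}
Suppose $I$ is not rich, and let $\sigma<\mu$ be infinite.
\begin{enumerate}
\item There is a regular $\tau<\mu$ such that, for any positive sets $Y_\zeta$ $(\zeta<\tau)$, some ordinal belongs to $Y_\zeta$ for more than $\sigma$ values of $\zeta$.
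\item Let $R(\xi)\subs\mu^+$ have size at most $\sigma$ for each $\xi<\mu^+$. Then all sufficiently large $\gamma<\mu^+$ have the property that, for every $\gamma'<\mu^+$,
\[R(\xi)\cap[\gamma,\gamma')=\emptyset\quad\text{for almost every }\xi.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a regular $\tau$ with $\kappa+\sigma<\tau<\mu$ for which there are no $\tau$ disjoint positive sets. If $\langle Y_\zeta:\zeta<\tau\rangle$ violates (1), then $\phi(\xi)=\sup\{\zeta:\xi\in Y_\zeta\}$ is always below $\tau$. For each $\zeta$ the set $\{\xi:\phi(\xi)\geq\zeta\}$ is positive. By (I1), so is $\{\xi:\zeta\leq\phi(\xi)<\zeta'\}$ for some $\zeta'<\tau$. Taking $\tau$ disjoint intervals of this kind, we get $\tau$ disjoint positive sets, a contradiction.

If (2) fails, there are $\tau$ disjoint intervals in $\mu^+$, each of which meets $R(\xi)$ for a positive set of $\xi$. Each $R(\xi)$ meets at most $\sigma$ of them, contrary to (1).
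\end{proof}

A function $r:\mu^+\to\mu^+$ is \emph{large} if $r(\xi)\leq\xi$ for all $\xi$ and, for each $\gamma<\mu^+$, we have $r(\xi)>\gamma$ a.e. It is \emph{minimal} if it is large and no large $r'$ satisfies $r'<r$ a.e. The next proof adapts Kanamori's argument \cite{kanamori} on least functions modulo ultrafilters.

\begin{lemma}\label{least}
If $I$ is not rich, then there is a minimal function.
\end{lemma}

\begin{proof}
Suppose there is none, and take $\tau$ from Lemma~\ref{small}(1) for $\sigma=\aleph_0$. We choose large functions $r_\zeta$ and ordinals $0<\gamma_\zeta<\mu^+$, for $\zeta<\tau$, so that for every $\xi$,
\begin{equation}\label{descent}
\zeta'<\zeta\text{ and }r_{\zeta'}(\xi)\geq\gamma_\zeta\ \Longrightarrow\ r_\zeta(\xi)<r_{\zeta'}(\xi).
\end{equation}
Let $r_0$ be the identity and let $\gamma_0=1$. At stage $\zeta>0$, put $\gamma=\sup_{\zeta'<\zeta}\gamma_{\zeta'}$. By \eqref{descent}, those values $r_{\zeta'}(\xi)$ which are at least $\gamma$ decrease strictly with $\zeta'$, so they form a finite set $R(\xi)$. Choose $\gamma_\zeta\geq\gamma$ as in Lemma~\ref{small}(2). For $\xi\geq\gamma_\zeta$ we have $\xi\in R(\xi)$, and we put
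\[m(\xi)=\min(R(\xi)\setminus\gamma_\zeta).\]
Put $m(\xi)=0$ for smaller $\xi$. Then $m$ is large, so there is a large $r_\zeta$ with $r_\zeta<m$ a.e. Redefine $r_\zeta$ to be $0$ wherever this inequality fails. Now \eqref{descent} holds at $\zeta$.

Let $\gamma^*=\sup_{\zeta<\tau}\gamma_\zeta$. The sets $\{\xi:r_\zeta(\xi)\geq\gamma^*\}$ are positive, and by \eqref{descent} each ordinal belongs to only finitely many of them. This contradicts the choice of $\tau$.
\end{proof}

Let $r$ be the identity if $I$ is rich, and a minimal function otherwise. Put $L^+_\delta=L_\delta\cup r[L_\delta]$. We walk along closed sets $e_\gamma\supseteq e^0_\gamma$ which satisfy
\begin{equation}\label{swallow}
|e_\gamma|\leq\cf(\gamma)+\kappa^+\qquad\text{and}\qquad\delta\in e_\gamma\cap T\Longrightarrow L^+_\delta\subs e_\gamma.
\end{equation}
They come from the usual ladder-swallowing construction. Start with $e^0_\gamma$ and repeat the following operation $\kappa^+$ times, taking unions at limits: close the current set in $\gamma$, and add $L^+_\delta$ for each $\delta\in T$ in the closure. Let $e_\gamma$ be the closure in $\gamma$ of the result. A point of $e_\gamma$ of cofinality $\kappa$ lies in the closure of some stage before $\kappa^+$, so \eqref{swallow} holds.

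\begin{definition}
Let $s<\xi<\beta$, and let $\gamma$ immediately precede $\xi$ on the walk from $\beta$ to $\xi$. We say that $\beta$ \emph{lands on $\xi$ over $s$} if
\[s=\lambda(\xi,\beta)=\sup(e_\gamma\cap\xi).\]
\end{definition}

\begin{lemma}\label{land}
Let $\delta\in T$ and $\delta<\beta<\mu^+$. There are $\eta<\delta$ and $\sigma<\mu$ such that, whenever $\xi\in L^+_\delta$, $\xi>\eta$ and $\cf(\xi)>\sigma$,
\begin{enumerate}
\item $\beta$ lands on $\xi$ over some $s\geq\sup(L_\delta\cap\xi)$, and
\item all points before $\xi$ on the walk from $\beta$ to $\xi$ have cofinality at most $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_0>\dots>\beta_n$ be the walk from $\beta$ to $\delta$, and put $\gamma=\beta_{n-1}$. For $k<n-1$ the closed set $e_{\beta_k}$ omits $\delta$, so $e_{\beta_k}\cap\delta$ is bounded in $\delta$. Choose $\eta\in L_\delta$ above all these bounds, and put $\sigma=\kappa^++\max_{k<n}\cf(\beta_k)$.

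For $\xi$ as in the statement, the walk from $\beta$ to $\xi$ starts with $\beta_0,\dots,\beta_{n-1}$. Its next point is $\xi$, because $\delta\in e_\gamma$ and hence $L^+_\delta\subs e_\gamma$. Since $|e_\gamma|<\cf(\xi)$, the ordinal $s=\sup(e_\gamma\cap\xi)$ is less than $\xi$. Finally $s\geq\sup(L_\delta\cap\xi)\geq\eta$, so $s=\lambda(\xi,\beta)$.
\end{proof}

Minimality gives points on which one can land over arbitrarily late ordinals.

\begin{lemma}\label{cofinal}
Suppose $I$ is not rich. Let $B\subs\mu^+$ be unbounded, let $E\subs\mu^+$ be club, and let $\sigma<\mu$. There is a $\rho\in E$ with $\cf(\rho)>\sigma$ such that
\[U(\rho):=\{s:\text{some $\beta\in B$ lands on $\rho$ over $s$}\}\]
is unbounded in $\rho$.
\end{lemma}

\begin{proof}
Suppose not. For $\rho>0$ we can then define $u(\rho)<\rho$ by
\[u(\rho)=\begin{cases}
\sup(E\cap\rho)&\text{if }\rho\notin E,\\
\sup U(\rho)&\text{if $\rho\in E$ and }\cf(\rho)>\sigma,\\
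0&\text{otherwise.}
\end{cases}\]
For $j<\kappa$, let $R_j(\xi)=e^0_{r(\xi)}$ if $\cf(r(\xi))\leq\mu_j$, and let $R_j(\xi)=\emptyset$ otherwise. Choose $\gamma^*$ satisfying Lemma~\ref{small}(2) for all the $R_j$. If $r(\xi)>\gamma^*$, put
\[r'(\xi)=\max\bigl\{u(r(\xi)),\ \min(e^0_{r(\xi)}\setminus\gamma^*)\bigr\},\]
and put $r'(\xi)=0$ otherwise. Then $r'<r$ a.e., so it suffices to show that $r'$ is large.

Fix $\gamma>\gamma^*$. By (I2) and the choice of $\gamma^*$, there is a club $E'\subs E\setminus(\gamma+1)$ such that, whenever $\delta$ guesses $E'$,
\begin{enumerate}
\item[(i)] $r(\xi)$ tends to $\delta$ as $\xi$ tends to $\delta$ through $L_\delta$, and
\item[(ii)] for each $j<\kappa$, we have $R_j(\xi)\cap[\gamma^*,\gamma]=\emptyset$ for all large $\xi\in L_\delta$.
\end{enumerate}
Fix such a $\delta$ and a $\beta\in B$ above it. Take $\eta$ and $\sigma'$ from Lemma~\ref{land}, and choose $j$ with $\mu_j\geq\sigma+\sigma'$. Let $\xi\in L_\delta$ be sufficiently large, and write $\rho=r(\xi)$. By (i), we have $\rho>\eta$, and the interval $(\gamma,\rho)$ meets $L_\delta\cap E$. There are three possibilities.
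\begin{itemize}
\item If $\cf(\rho)\leq\mu_j$, then $\min(e^0_\rho\setminus\gamma^*)>\gamma$ by (ii).
\item If $\rho\notin E$, then $u(\rho)=\sup(E\cap\rho)>\gamma$.
\item If $\rho\in E$ and $\cf(\rho)>\mu_j$, then $\beta$ lands on $\rho$ over an ordinal which is at least $\sup(L_\delta\cap\rho)$, so $u(\rho)>\gamma$.
\end{itemize}
In each case $r'(\xi)>\gamma$. Thus $r'>\gamma$ a.e., contradicting the minimality of $r$.
\end{proof}

A \emph{labeling} is a sequence of functions $h_i:(\mu^+)^3\to\mu_i$, for $i<\kappa$, such that
\begin{equation}\label{vanish}
h_i(\gamma,\xi,\xi')=0\quad\text{unless}\quad\cf(\xi)>\mu_i.
\end{equation}
If $\beta_0>\dots>\beta_n$ is the walk from $\beta$ to $\alpha$ and $0<k<n$, we write
\[h^k_i(\alpha,\beta)=h_i(\beta_{k-1},\beta_k,\beta_{k+1}).\]
We say that $\beta$ \emph{displays $(i,\ell)$} on a set $J\subs\beta$ if there is a $k$ such that $h^k_i(\alpha,\beta)$ is defined and equal to $\ell$ for every $\alpha\in J$. An \emph{$E$-interval} is an interval $(\epsilon_0,\epsilon_1)$ where $\epsilon_0<\epsilon_1$ belong to $E$.

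\begin{lemma}[Main Lemma]\label{mainlemma}
Assume that \eqref{R} holds or that $I$ is rich. There is a labeling such that every club $E\subs\mu^+$ admits a club $E^*$ with the following property. Whenever $\eta<\epsilon\leq\beta<\mu^+$, $\epsilon\in E^*$, $i<\kappa$ and $\ell<\mu_i$, the ordinal $\beta$ displays $(i,\ell)$ on an $E$-interval with endpoints in $(\eta,\epsilon)$.
\end{lemma}

\begin{proof}
We first find a labeling with a weaker property:
\begin{equation}\label{weak}
\parbox{0.8\textwidth}{For every unbounded $B$, club $E$, $i<\kappa$ and $\ell<\mu_i$, some $\beta\in B$ displays $(i,\ell)$ on an $E$-interval with endpoints below $\beta$.}
\end{equation}

\medskip\noindent{\sf Case 1: $I$ is rich.}\medskip

Choose functions $\phi_i:\mu^+\to\mu_i$ all of whose fibers are positive. Put $h_i(\gamma,\xi,\xi')=\phi_i(\xi)$ when $\cf(\xi)>\mu_i$, and $0$ otherwise.

Given $B,E,i,\ell$, take $\delta$ guessing the club of limit points of $E$ such that $\phi_i^{-1}\{\ell\}\cap L_\delta$ is unbounded in $\delta$. Take $\beta\in B$ above $\delta$. By Lemma~\ref{land}, $\beta$ lands, over some $s$, on a limit point $\xi$ of $E$ with $\phi_i(\xi)=\ell$ and $\cf(\xi)>\mu_i$. By \eqref{concat}, any $E$-interval with endpoints in $(s,\xi)$ is as required.

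\medskip\noindent{\sf Case 2: $I$ is not rich.}\medskip

By \eqref{R}, there are cardinals $\sigma_i\in[\mu_i,\mu)$ and, for each regular $\tau\in(\sigma_i,\mu)$, a witness $c_{\tau,i}$ to $\tau\nrightarrow[\tau;\tau]^2_{\mu_i}$. Write $p_\xi(s)=\otp(e^0_\xi\cap s)$. If $\tau=\cf(\xi)>\sigma_i$, put
\[h_i(\gamma,\xi,\xi')=c_{\tau,i}\bigl(p_\xi(\sup(e_\gamma\cap\xi)),\ p_\xi(\xi')\bigr),\]
provided that the argument belongs to $[\tau]^2$. All other values are $0$.

Given $B,E,i,\ell$, apply Lemma~\ref{cofinal} to the club of those $\rho>0$ such that $|E\cap(\eta,\rho)|=\mu$ for every $\eta<\rho$. We obtain such a $\rho$ with $\tau=\cf(\rho)>\sigma_i$ and with $U(\rho)$ unbounded in $\rho$. Let $G$ be the set of $\xi'\in e_\rho$ for which the gap $(\sup(e_\rho\cap\xi'),\xi')$ contains two points of $E$. Since $|e_\rho|<\mu$, the set $G$ is unbounded in $\rho$.

Both $p_\rho[U(\rho)]$ and $p_\rho[G]$ are therefore unbounded in $\tau$. Choose $s\in U(\rho)$ and $\xi'\in G$ with
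\[p_\rho(s)<p_\rho(\xi')\quad\text{and}\quad c_{\tau,i}(p_\rho(s),p_\rho(\xi'))=\ell,\]
and choose $\beta\in B$ landing on $\rho$ over $s$. The inequality shows that $e^0_\rho$ meets $[s,\xi')$, so the gap ending at $\xi'$ lies above $s$. By \eqref{concat}, the walk from $\beta$ to any point of this gap follows the walk from $\beta$ to $\rho$ and then steps to $\xi'$. Hence $\beta$ displays $(i,\ell)$ on the gap, and \eqref{weak} follows.

\medskip

Now fix a club $E$. Given $\eta,i,\ell$, apply \eqref{weak} to $E\setminus(\eta+1)$. It shows that all sufficiently large $\xi<\mu^+$ display $(i,\ell)$ on an $E$-interval with endpoints in $(\eta,\xi)$. So there is a club $E'$ of ordinals $\xi$ for which this holds for all $\eta<\xi$ and all $(i,\ell)$. Let $E^*$ be the set of limit points of $\{\delta\in T:\delta\text{ guesses }E'\}$.

Given $\eta<\epsilon\leq\beta$ with $\epsilon\in E^*$, choose $\delta\in(\eta,\epsilon)$ guessing $E'$. By Lemma~\ref{land}, $\beta$ lands, over some $s$, on a point $\xi\in L_\delta\cap E'$ above $\eta$. This $\xi$ displays $(i,\ell)$ on an $E$-interval with endpoints in $(\max\{\eta,s\},\xi)$. By \eqref{concat}, so does $\beta$.
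\end{proof}

\section{Main Theorem}

We start with part (2). By Lemma~\ref{mahlo} and Fact~\ref{guess}(1), it is a special case of the next theorem.

\begin{theorem}\label{wide}
Suppose that there is a nice club-guessing sequence on $\mu^+$, and that \eqref{R} holds or the associated ideal is rich. Then the conclusion of part (2) of the Main Theorem holds.
\end{theorem}

\begin{proof}
We use the walks of the preceding section and the labeling from Lemma~\ref{mainlemma}. For $\mu\leq\xi<\mu^+$, fix a surjection $g_\xi:\mu\to[\xi]^2\times\xi$. Fix also a function $\iota:\kappa\to\kappa\times\omega\times\kappa$ which takes each value unboundedly often.

Given $\alpha<\beta$, let $\beta_0>\dots>\beta_n$ be the walk from $\beta$ to $\alpha$, and put
\[\Gamma(\alpha,\beta)=\sup\{i<\kappa:h^k_i(\alpha,\beta)>f_\beta(i)\text{ for some }k\}.\]
This is less than $\kappa$ by \eqref{vanish}. It is modeled on Shelah's coloring from a scale, with the labels on the walk taking the place of $f_\alpha$. Let $\iota(\Gamma(\alpha,\beta))=(j,k,i)$, let $m$ be least with $\cf(\beta_m)>\mu_j$, and put
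\begin{equation}\label{Ddef}
D(\alpha,\beta)=g_{\beta_m}\bigl(h^{m+k}_i(\alpha,\beta)\bigr).
\end{equation}
If any part of this is undefined, give $D(\alpha,\beta)$ an arbitrary value. Thus $\Gamma$ selects a point on the walk and a later label, and the label is decoded at that point.

Let $\mathcal A$ be a $\mu$-family and $\mathcal B$ a $\kappa$-family. After thinning $\mathcal A$, we may assume that its members have size at most some $\sigma<\mu$.

\medskip\noindent{\sf Step 1: Merging the walks from a block of $\mathcal B$.}\medskip

We claim that there are $\eta^*<\mu^+$, $j<\kappa$ and an unbounded $W\subs\mu^+$ such that each $\xi\in W$ has cofinality greater than $\mu_j$, and there are $\mu^+$ blocks $b\in\mathcal B$ above $\xi$ satisfying
\begin{equation}\label{merge}
\parbox{0.8\textwidth}{for all $\beta\in b$, we have $\lambda(\xi,\beta)\leq\eta^*$, and all points before $\xi$ on the walk from $\beta$ to $\xi$ have cofinality at most $\mu_j$.}
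\end{equation}

Indeed, let $\delta$ guess a given club $C$, and let $b\in\mathcal B$ lie above $\delta$. Since $|b|<\kappa=\cf(\delta)=\cf(\mu)$, Lemma~\ref{land} gives a single $\eta<\delta$ and a single cardinal $\mu_j$ which serve for all $\beta\in b$. Choose $\xi\in L_\delta\cap C$ above $\eta$ with $\cf(\xi)>\mu_j$. Then \eqref{merge} holds with $\eta^*=\sup_{\beta\in b}\lambda(\xi,\beta)<\xi$. The same triple $(\xi,j,\eta^*)$ occurs for $\mu^+$ blocks $b$. As $C$ was arbitrary, stationarily many $\xi$ occur in this way, and Fodor's lemma fixes $j$ and $\eta^*$.

\medskip

Let $E_0$ be a club such that every $E_0$-interval includes a member of $\mathcal A$. With the notation of Lemma~\ref{mainlemma}, put
\[E_1=E_0^*,\qquad E=E_1^*\setminus(\eta^*+1).\]
We show that $E$ works. Fix $\alpha^*<\beta^*$ in $E$ and $\varsigma<\mu^+$.

\medskip\noindent{\sf Step 2: Placing the required value.}\medskip

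Choose $\xi\in W$ above $\mu$, $\beta^*$ and $\varsigma$. Choose $i<\kappa$ and $\ell<\mu_i$ with $g_\xi(\ell)=(\alpha^*,\beta^*,\varsigma)$. The Main Lemma gives an $E_1$-interval $J\subs(\alpha^*,\beta^*)$ and a $k>0$ such that
\begin{equation}\label{value}
h^k_i(\alpha,\xi)=\ell\quad\text{for all }\alpha\in J.
\end{equation}
Suppose that $b$ satisfies \eqref{merge} and $(\alpha,\beta)\in J\times b$. By \eqref{concat}, the walk from $\beta$ to $\alpha$ passes through $\xi$, which is its first point of cofinality greater than $\mu_j$. By \eqref{Ddef} and \eqref{value}, the theorem reduces to the following.

\medskip\noindent{\sf Goal:} Find $a\in\mathcal A$ with $a\subs J$, and $b\in\mathcal B$ above $\xi$ satisfying \eqref{merge}, such that $\iota(\Gamma(\alpha,\beta))=(j,k,i)$ for all $(\alpha,\beta)\in a\times b$.

\medskip\noindent{\sf Step 3: Controlling $\Gamma$.}\medskip

The right endpoint of $J$ belongs to $E_0^*$. So for each $p<\kappa$ and $\zeta<\mu_p$, the Main Lemma gives a block $a_{p,\zeta}\in\mathcal A$, included in $J$, on which $\xi$ displays $(p,\zeta)$. For $q<\kappa$ with $\mu_q>\sigma$, put
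\[F(q)=\sup\{h^{k'}_q(\alpha,\xi):p<q,\ \zeta<\mu_p,\ \alpha\in a_{p,\zeta},\ k'<\omega\},\]
where undefined terms are ignored. Fewer than $\mu_q$ terms occur, so $F(q)<\mu_q$. Put $F(q)=0$ for the remaining $q$.

Choose $b\in\mathcal B$ above $\xi$, satisfying \eqref{merge}, and so high that $F<^*f_\beta$ for all $\beta\in b$. Since $|b|<\kappa$, there is a $p<\kappa$ such that
\begin{itemize}
\item $\iota(p)=(j,k,i)$,
\item $\mu_p>\sigma+\cf(\xi)$, and
\item $F(q)<f_\beta(q)$ whenever $p<q<\kappa$ and $\beta\in b$.
\end{itemize}
Let $\zeta=(\sup_{\beta\in b}f_\beta(p))+1<\mu_p$, and let $a=a_{p,\zeta}$.

Fix $(\alpha,\beta)\in a\times b$. The label $\zeta$ occurs in coordinate $p$ on the walk from $\xi$ to $\alpha$, and hence on the walk from $\beta$ to $\alpha$. Therefore $\Gamma(\alpha,\beta)\geq p$.

Now let $q>p$. The points of the walk from $\beta$ down to and including $\xi$ have cofinality below $\mu_q$. By \eqref{vanish}, the labels centered at these points vanish in coordinate $q$. Every other label in that coordinate has the form $h^{k'}_q(\alpha,\xi)$, so it is at most $F(q)<f_\beta(q)$. Thus $\Gamma(\alpha,\beta)=p$, and the goal is met.
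\end{proof}

For part (1) we need a transformation which handles many unbounded sets at once. The device for recovering the lower point from a gap in a set attached to the upper point is taken from \cite{gmc}.

\begin{theorem}\label{many}
Suppose $\kappa\leq\theta\leq\mu$ and $\mu^+\nrightarrow[\mu^+]^2_\theta$. There is a function $D:[\mu^+]^2\to[\mu^+]^2\times\theta$ with the following property. Let $\nu$ be $1$, or a regular cardinal with $\kappa<\nu$ and $2^\nu\leq\mu$. For any unbounded sets $A_\zeta\subs\mu^+$ $(\zeta<\nu)$, there are a set $Y\subs\nu$ of size $\nu$ and a stationary $S$ such that
\[[S]^2\times\theta\subs\ran(D\restr[A_\zeta]^2)\quad\text{for all }\zeta\in Y.\]
\end{theorem}

\begin{proof}
Write each $\beta<\mu^+$ as an increasing union $\bigcup_{i<\kappa}P^i_\beta$ with $|P^i_\beta|\leq\mu_i$. Using Fact~\ref{guess}(2), put
\[K^i_\beta=P^i_\beta\cup\bigcup\{C_{\delta,i}:\delta\in P^i_\beta\}.\]
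This is a subset of $\beta$ of size at most $\mu_i$. By Fact~\ref{rinot}, there is a witness $c$ to $\mu^+\nrightarrow[\mu^+;\mu^+]^2_\theta$, and we regard its set of colors as $\kappa\times\kappa\times\theta$. If $c(\alpha,\beta)=(i_0,i_1,\varsigma)$, put
\[\eta=\sup(K^{i_1}_\beta\cap\alpha),\qquad\xi_0=\min(K^{i_0}_\alpha\setminus(\eta+1)),\qquad\xi_1=\min(K^{i_1}_\beta\setminus\alpha),\]
and let $D(\alpha,\beta)=(\rts(\xi_0,\xi_1),\varsigma)$. If either minimum is undefined, choose the value arbitrarily.

Fix $\langle A_\zeta:\zeta<\nu\rangle$. For $\eta\leq\eta'<\xi$, put
\[A_\zeta(i,\eta,\eta',\xi)=\{\beta\in A_\zeta:\xi\in K^i_\beta\text{ and }\eta\leq\sup(K^i_\beta\cap\xi)\leq\eta'\}.\]

\medskip\noindent{\sf Claim.} Given $\eta<\mu^+$ and $Z\subs\nu$ of size $\nu$, there are $i<\kappa$, $\eta'\geq\eta$, a set $Z'\subs Z$ of size $\nu$, and a stationary set $S'$ above $\eta'$, such that $A_\zeta(i,\eta,\eta',\xi)$ is unbounded for all $\zeta\in Z'$ and $\xi\in S'$.
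\medskip

To prove this, take any club $C$ above $\eta$, and take $\delta$ for $C$ from Fact~\ref{guess}(2). For each $\zeta$ there is an $i_\zeta<\kappa$ such that $\{\eta,\delta\}\subs P^{i_\zeta}_\beta$ for unboundedly many $\beta\in A_\zeta$. Choose $i$ such that $\mu_i>\nu$ and $Z'=\{\zeta\in Z:i_\zeta\leq i\}$ has size $\nu$. Choose $\xi\in C_{\delta,i}\cap C$ with $\cf(\xi)>\mu_i$.

For $\zeta\in Z'$, unboundedly many $\beta\in A_\zeta$ satisfy $\xi\in K^i_\beta$ and $\eta\leq\sup(K^i_\beta\cap\xi)<\xi$. Unboundedly many of these have the same supremum $s_\zeta$. Put $\eta'=\sup_{\zeta\in Z'}s_\zeta$, which is less than $\xi$. As $C$ was arbitrary, stationarily many $\xi$ arise in this way. There are at most $\mu$ possibilities for $(i,Z')$, so Fodor's lemma proves the claim.

Apply the claim to $(0,\nu)$, obtaining $i_0,\eta_0,Y_0,S_0$. Apply it again to $(\eta_0,Y_0)$, obtaining $i_1,\eta_1,Y,S_1$. Remove $\eta_1+1$ from $S_0$. Then intersect $S_1$ with a club so that each $\xi_1\in S_1$ exceeds the bounds given by Lemma~\ref{cobounded} for all colors and all the sets
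\[A_\zeta(i_0,0,\eta_0,\xi_0),\qquad\zeta\in Y,\quad\xi_0\in S_0\cap\xi_1.\]

Let $(\xi_0,\xi_1)\in S_0\circledast S_1$, $\zeta\in Y$ and $\varsigma<\theta$. Take $\beta\in A_\zeta(i_1,\eta_0,\eta_1,\xi_1)$. There is an $\alpha\in A_\zeta(i_0,0,\eta_0,\xi_0)$ with $\alpha<\xi_1$ and $c(\alpha,\beta)=(i_0,i_1,\varsigma)$. Since $\eta_1<\xi_0<\alpha<\xi_1$, we have
\[\min(K^{i_1}_\beta\setminus\alpha)=\xi_1\quad\text{and}\quad\eta_0\leq\eta:=\sup(K^{i_1}_\beta\cap\alpha)\leq\eta_1.\]
It follows that $\min(K^{i_0}_\alpha\setminus(\eta+1))=\xi_0$, and so $D(\alpha,\beta)=(\rts(\xi_0,\xi_1),\varsigma)$. Any stationary $S$ with $[S]^2\subs\rts[S_0\circledast S_1]$ is now as required.
\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
Assume (a). If $\theta=\mu^+$, identify the set of colors with $[\mu^+]^2\times\mu^+$ and take $S=\mu^+$. Otherwise apply Theorem~\ref{many} with $\nu=1$.

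It remains to derive (a) from (b). Shelah's theorem covers $\theta=\kappa$, so assume $\theta>\kappa$, and let $c$ be as in (b). Take $D$ from Theorem~\ref{many} with third factor $\kappa$, and put $d(\alpha,\beta)=c(\alpha^*,\beta^*)$ when $D(\alpha,\beta)=(\alpha^*,\beta^*,i)$. Call a subset of $\theta$ \emph{unavoidable} if it meets $\ran(d\restr[A]^2)$ for every unbounded $A$.

We claim that for each $\zeta^*<\theta$, some interval $[\zeta^*,\zeta)$ with $\zeta<\theta$ is unavoidable. If not, choose for each $\zeta<\theta$ an unbounded $A_\zeta$ on which $d$ omits $[\zeta^*,\zeta)$. Theorem~\ref{many}, with $\nu=\theta$, gives a stationary $S$ such that
\[\ran(c\restr[S]^2)\subs\ran(d\restr[A_\zeta]^2)\]
for unboundedly many $\zeta<\theta$. Then $\ran(c\restr[S]^2)\subs\zeta^*$, contrary to (b).

Since $\theta$ is regular, there are $\theta$ disjoint unavoidable intervals. Assigning a separate color to each turns $d$ into a witness to (a).
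\end{proof}

\section{Conclusions}

We finish with some consequences for partition relations. Eisworth \cite{gmc} showed that the least $\theta$ with $\mu^+\rightarrow[\mu^+]^2_\theta$ has cofinality greater than $\cf(\mu)$. Part (1) gives more.

\begin{corollary}
Let $\mu$ be singular. If $\mu^+\rightarrow[\mu^+]^2_\theta$ for some $\theta\leq\mu^+$, then the least such $\theta$ is regular.
\end{corollary}

\begin{proof}
We know that $\theta>\kappa$. Suppose $\theta$ is singular, so that $\nu=\kappa+\cf(\theta)<\theta$. Choose cardinals $\theta_i<\theta$, for $i<\nu$, with supremum $\theta$, and witnesses $c_i$ to $\mu^+\nrightarrow[\mu^+]^2_{\theta_i}$. Take $D$ from part (1) with third factor $\nu$. The coloring which assigns $c_i(\alpha^*,\beta^*)$ to $(\alpha,\beta)$ when $D(\alpha,\beta)=(\alpha^*,\beta^*,i)$ witnesses $\mu^+\nrightarrow[\mu^+]^2_\theta$, a contradiction.
\end{proof}

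Rinot \cite[\S4]{survey} notes that, for $\theta=\cf(\mu)^+$, the relation $\mu^+\nrightarrow[\mu^+]^2_\theta$ follows from the existence of a coloring as in (b). He asks whether this holds for all regular $\theta<\mu$. The implication from (b) to (a) gives the following answer.

\begin{corollary}
Let $\mu$ be a singular strong limit cardinal, and let $\theta<\mu$ be regular. Then $\mu^+\rightarrow[\mu^+]^2_\theta$ if and only if every $c:[\mu^+]^2\to\theta$ has bounded range on $[A]^2$ for some unbounded $A$.
\end{corollary}

The next corollary gives $\Pr_1(\mu^+,\mu^+,\mu^+,(\mu,\cf(\mu)))$, in the notation of Shelah \cite{revisited}. By Proposition~\ref{limits}, neither member of the final pair can be increased while the other is kept, even for two colors.

\begin{corollary}
Suppose that $\mu$ is singular of uncountable cofinality and is not a limit of weakly Mahlo cardinals. There is a $(\mu,\cf(\mu))$-strong coloring $c:[\mu^+]^2\to\mu^+$. Moreover, for each unbounded $B\subs\mu^+$ there is an $\eta<\mu^+$ such that, for every $a\subs\mu^+\setminus\eta$ of size less than $\mu$ and every $\varsigma<\mu$, unboundedly many $\beta\in B$ satisfy $c(\alpha,\beta)=\varsigma$ for all $\alpha\in a$.
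\end{corollary}

\begin{proof}
Let $c$ be the last coordinate of the function from part (2). For each $\varsigma<\mu$, repeat the first paragraph of the proof of Proposition~\ref{limits} with color $\varsigma$, choosing the $\beta_\epsilon$ from $B$. Let $\eta$ be the supremum of the resulting bounds.
\end{proof}

The most natural further statement would be part (2) for every singular $\mu$, and we have not proved it. Uncountable cofinality is used only to obtain a nice club-guessing sequence. Theorem~\ref{wide} applies in countable cofinality whenever such a sequence is available, for example under $\diamondsuit$ on the points of countable cofinality; see \cite[Question 2.4]{es} and the remarks following it. The hypothesis on Mahlo cardinals is used only in Case 2 of the Main Lemma, to color a rectangle in $\cf(\rho)$. We also do not know whether the assumption $2^\theta\leq\mu$ can be removed from (b).

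\end{document}
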